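\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\du}{{\rm d}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\ }

\title{Distality, Minimal Orbit Closures\\ and Compact Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

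\begin{document}
\maketitle

\begin{abstract}
We prove that every distal action of a compactly generated locally compact group by automorphisms of a locally compact group has minimal orbit closures ([MOC]). This extends a theorem of Shah for abelian acting groups and proves her conjecture for generalised $FC^-$-groups. For arbitrary acting groups the implication is false: every countably infinite locally finite group acts distally on $\F_2((t))$ without [MOC]. It follows that a locally compact abelian, nilpotent or Moore group has [MOC] in all its distal actions by automorphisms if and only if it is compactly generated.
\end{abstract}

\section{Introduction}

Let a group $\Ga$ act by homeomorphisms on a Hausdorff space $X$. Two points $x,y$ are {\it proximal} if, for some net $\{\ga_d\}$ in $\Ga$, the nets $\ga_d(x)$ and $\ga_d(y)$ have a common limit. The action is {\it distal} if distinct points are never proximal. It has [MOC] ({\it minimal orbit closures}) if $y\in\ol{\Ga(x)}$ always implies $x\in\ol{\Ga(y)}$. Throughout, topological groups are Hausdorff and their actions are jointly continuous.

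We are concerned with actions by automorphisms on a locally compact group $G$, with identity $e$ and identity component $G^0$. Such an action is distal precisely when no orbit other than $\{e\}$ has $e$ in its closure, so [MOC] implies distality. The converse holds when $G$ is compact, by work of Ellis \cite{El}, and when $G$ is a connected Lie group, by work of Abels \cite{Ab1,Ab2}; see also the survey \cite{Da}. Shah \cite{Sh} asked whether it holds for every group of automorphisms of every locally compact group. She proved it when $\Ga$ is a compactly generated abelian group or, more generally, a compact extension of a compactly generated Moore group. She conjectured it for generalised $FC^-$-groups, a class of compactly generated groups which contains the polycyclic groups and the compactly generated groups of polynomial growth. Later Reid \cite{Re}, building on Auslander, Glasner and Weiss \cite{AGW}, showed that distal actions of compactly generated groups on {\it totally disconnected} locally compact groups are equicontinuous, and hence have [MOC].

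Our first result proves the conjecture, and shows that no algebraic assumption on $\Ga$ is needed.

\begin{theorem}\label{main}
Let $\Ga$ be a compactly generated locally compact group acting by automorphisms on a locally compact group $G$. Then the following are equivalent:
\begin{enumerate}
\item The action is distal.
\item The action has {\rm [MOC]}.
\end{enumerate}
\end{theorem}

Compact generation is used only to find, by Reid's theorem, an invariant compact open subgroup of $G/G^0$. What we prove is the following statement about arbitrary groups of automorphisms.

\begin{theorem}\label{criterion}
Let $G$ be a locally compact group and let $\Ga$ be a subgroup of $\Aut(G)$ which leaves invariant some compact open subgroup of $G/G^0$. If $\Ga$ acts distally on $G$, then the action has {\rm [MOC]}. In particular, distality and {\rm [MOC]} are equivalent for every group of automorphisms of a Lie group with any number of components, or of an almost connected locally compact group.
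\end{theorem}

The results of Abels and Reid describe the actions on $G^0$ and on $G/G^0$, but [MOC] does not pass formally to extensions. On a coset $xG^0$ the stabiliser acts by affine maps, and a group of affine maps with distal linear part need not have [MOC] (Remark \ref{horocycle}). In \cite{Sh} this difficulty is avoided by passing to the subgroup of points at which a given net in $\Ga$ is bounded; the invariance of that subgroup depends on commutativity. We use instead the automorphism of $G^0$ induced by $x$. It confines the affine maps to a Lie group whose identity component has polynomial growth, and there the problem becomes one about closures of double cosets.

For factor actions we obtain the following extension of Theorem 1.3 of \cite{Sh}.

\begin{corollary}\label{normal}
Let $G$ and $\Ga$ be as in Theorem \ref{main}, and let $H$ be a closed normal $\Ga$-invariant subgroup of $G$. The action on $G$ has {\rm [MOC]} if and only if the actions on $H$ and on $G/H$ have {\rm [MOC]}.
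\end{corollary}

The general question in \cite{Sh} has a negative answer, even when both $\Ga$ and $G$ are abelian.

\begin{theorem}\label{counter}
Every countably infinite locally finite discrete group acts by automorphisms on the additive group $G=\F_2((t))$ in such a way that the action is distal and does not have {\rm [MOC]}. Moreover, $G$ has a discrete invariant subgroup $D$ such that the action on $G/D$ is not distal.
\end{theorem}

Together, Theorems \ref{main} and \ref{counter} show that compact generation is exactly the right hypothesis in a class of acting groups which includes all locally compact abelian groups, all locally compact nilpotent groups and, by \cite{Ro}, all Moore groups.

\begin{theorem}\label{char}
Let $\Ga$ be a locally compact group with a compact normal subgroup $C$ such that $\Ga/C$ has an open nilpotent subgroup of finite index. Then the following are equivalent:
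\begin{enumerate}
\item $\Ga$ is compactly generated.
\item Every distal action of $\Ga$ by automorphisms on a locally compact group has {\rm [MOC]}.
\item For every such action on a group $G$ and every closed normal invariant subgroup $H$, the action on $G/H$ is distal.
\end{enumerate}
\end{theorem}

Some restriction on $\Ga$ is necessary here: Example \ref{mautner} gives a second countable locally compact group which satisfies (2) but not (1). We do not determine whether (1) and (2) are equivalent for all countable discrete groups.

Section 2 collects the known results that we use and treats factor actions. Theorems \ref{main} and \ref{criterion} and Corollary \ref{normal} are proved in Section 3, and Theorems \ref{counter} and \ref{char} in Section 4.

\section{Factor Actions and Orbit Closures}

We shall use the following three theorems. The first combines the work of Conze and Guivarc'h \cite{CG} with Theorems 1 and $1'$ of \cite{Ab1} and Theorem 1.1 of \cite{Ab2}. It applies in particular to linear actions on finite-dimensional real vector spaces.

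\begin{theorem}[Conze--Guivarc'h, Abels]\label{abels}
Let $L$ be a connected Lie group with Lie algebra $\fl$, and let $\La$ be a subgroup of $\Aut(L)$. The following are equivalent:
\begin{enumerate}
\item $\La$ acts distally on $L$.
\item The action of $\La$ on $L$ has {\rm [MOC]}.
\item For every $\lambda\in\La$, all eigenvalues of $\du\lambda$ have absolute value $1$.
\item There is a $\La$-invariant flag $0=V_0\subset\cdots\subset V_k=\fl$ with a $\La$-invariant inner product on each $V_i/V_{i-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Raja--Shah; \cite{RS}, Theorems 3.1 and 3.3]\label{rs}
If a group acts distally by automorphisms on a locally compact group $G$, then it acts distally on $G/G^0$, and on $G/K$ for every compact invariant subgroup $K$.
\end{theorem}

\begin{theorem}[Reid; \cite{Re}, Theorem 1]\label{reid}
Let $G$ be a totally disconnected locally compact group, and let $\Ga\subset\Aut(G)$ be generated by a symmetric equicontinuous set. If $\Ga$ acts distally on $G$, then the $\Ga$-invariant compact open subgroups form a neighbourhood base at $e$.
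\end{theorem}

A compact set of automorphisms is equicontinuous, so the last two theorems give the following.

\begin{corollary}\label{cos}
If a compactly generated locally compact group acts distally by automorphisms on a locally compact group $G$, then it leaves invariant a compact open subgroup of $G/G^0$.
\end{corollary}

Next we lift [MOC] through proper maps. For compact spaces the statement is classical, and the proof is Ellis's enveloping semigroup argument \cite{El}, applied to a single fibre.

\begin{proposition}\label{lift}
Let a group $\Ga$ act by homeomorphisms on locally compact Hausdorff spaces $X$ and $Y$, and let $\pi:X\to Y$ be continuous, proper and equivariant. Suppose that no two distinct points in a fibre of $\pi$ are proximal. If the action on $Y$ has {\rm [MOC]}, so does the action on $X$.
\end{proposition}

\begin{proof}
Let $y\in\ol{\Ga(x)}$ and put $F=\pi^{-1}(\pi(x))$, a compact set. The set $\pi(\ol{\Ga(y)})$ is closed and invariant and contains $\pi(y)$. By [MOC] on $Y$ it contains $\pi(x)$. Choose $x'\in F\cap\ol{\Ga(y)}$. It suffices to show that $x\in\ol{\Ga(x')}$.

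Let $\mathcal E$ be the set of maps $F\to F$ which lie in the closure of $\{\ga|_F\mid\ga\in\Ga\}$ in $X^F$. It is closed in $F^F$, hence compact. It is a semigroup: if $p=\lim\ga_d|_F$ and $q$ are in $\mathcal E$, then each $\ga_d\circ q$ lies in the closure just mentioned, and $\ga_d\circ q\to pq$. By hypothesis every element of $\mathcal E$ is injective. For $p\in\mathcal E$, the set $\mathcal Ep$ is a compact semigroup with continuous right multiplications, so it contains an idempotent. An injective idempotent is the identity. Thus every $p\in\mathcal E$ has a left inverse in $\mathcal E$.

As $x'\in\ol{\Ga(x)}$, there is a net with $\ga_d(x)\to x'$. For every $f\in F$ we have $\pi(\ga_d(f))=\pi(\ga_d(x))\to\pi(x)$. Since $\pi$ is proper, a subnet of $\{\ga_d|_F\}$ converges pointwise to some $p\in\mathcal E$, and $p(x)=x'$. If $q\in\mathcal E$ is a left inverse of $p$, then $x=q(x')\in\ol{\Ga(x')}$.
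\end{proof}

\begin{corollary}\label{compact}
Let $\Ga$ act by automorphisms on a locally compact group $G$, and let $K$ be a compact invariant subgroup. If the action on $K$ is distal and the action on $G/K$ has {\rm [MOC]}, then the action on $G$ has {\rm [MOC]}.
\end{corollary}

\begin{proof}
If $x$ and $xk$ are proximal, with $k\in K$, then $e\in\ol{\Ga(k)}$ and so $k=e$. Apply Proposition \ref{lift} to $G\to G/K$.
\end{proof}

For metrizable $K$ this is contained in Theorem 1.2 of \cite{Sh}. The next two statements, and their proofs, follow Lemma 2.4 and Theorem 2.5 of \cite{Sh}; we record them under the hypothesis that we need.

\begin{lemma}\label{open}
Suppose that $\Ga\subset\Aut(G)$ leaves invariant a compact open subgroup of $G/G^0$. Then there is a compact $\Ga$-invariant subgroup $K$, normalised by $G^0$, such that $O=KG^0$ is open and $O/K$ is a connected Lie group.
\end{lemma}

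\begin{proof}
The inverse image $O_1$ of the given subgroup is open, invariant and almost connected. It therefore has a largest compact normal subgroup $K$, and $O_1/K$ is a Lie group (cf.\ \cite{MZ}). The subgroup $K$ is characteristic in $O_1$, hence invariant. Finally, $KG^0/K$ is the identity component of $O_1/K$, which is open.
\end{proof}

\begin{proposition}\label{factor}
Suppose that $\Ga\subset\Aut(G)$ acts distally on $G$ and leaves invariant a compact open subgroup of $G/G^0$. Then $\Ga$ acts distally on $G/H$ for every closed normal invariant subgroup $H$.
\end{proposition}

\begin{proof}
Take $K$ and $O$ from Lemma \ref{open}. An orbit in $G/H$ whose closure contains the identity lies in the open invariant subgroup $OH/H\simeq O/(O\cap H)$, so we may assume that $G=O$. By Theorem \ref{rs}, the actions on $KH/H\simeq K/(K\cap H)$ and on the connected Lie group $G/K$ are distal. Condition (3) of Theorem \ref{abels} passes from $G/K$ to its quotient $G/KH$, so the action there is distal too. If the orbit closure of $xH$ contains the identity, it follows first that $x\in KH$ and then that $x\in H$.
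\end{proof}

\section{Distal Actions with [MOC]}

We begin with two propositions on Lie groups, from which Theorem \ref{criterion} will follow. The first depends on two results about growth. A connected Lie group has polynomial growth if all eigenvalues in its adjoint representation have absolute value $1$ (Guivarc'h \cite{Gu}, Jenkins \cite{Je}). A compactly generated locally compact group $B$ of polynomial growth has a largest compact normal subgroup $K$, and $B/K$ is isomorphic to a closed subgroup of a group $N\rtimes Q$, where $N$ is a simply connected nilpotent Lie group and $Q$ is a compact group acting faithfully on $N$ (Losert \cite{Lo}, Theorem 2).

\begin{proposition}\label{double}
Let $B$ be a Lie group such that, for every $b\in B$, all eigenvalues of $\Ad(b)$ have absolute value $1$. Let $\La$ be any subgroup of $B$, and let $S$ be a closed subgroup with finitely many components. If $b\in\ol{\La S}$, then $e\in\ol{\La bS}$.
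\end{proposition}

\begin{proof}
{\bf Step 1}\ We reduce to connected $B$. As $S/S^0$ is finite, $bs^{-1}\in\ol{\La S^0}$ for some $s\in S$. The open set $bs^{-1}B^0$ meets $\La S^0$, so $b'=\lambda^{-1}bs^{-1}$ lies in $B^0$ for some $\lambda\in\La$. Then
$$b'\in\ol{\La S^0}\cap B^0=\ol{(\La\cap B^0)S^0},\qquad (\La\cap B^0)\,b'S^0\subset\La bS.$$
We may therefore assume that $B$ is connected. We show that the action $(\lambda,s)\cdot g=\lambda gs^{-1}$ of $\La\times S$ on $B$ has [MOC], which gives the assertion.

\step{2} The group $B$ has polynomial growth. Take $K$, $N$ and $Q$ as in Losert's theorem. We recall a standard linear representation of $N\rtimes Q$ (compare Corollary 3.6 of \cite{Lo}). Choose exponential coordinates on $N$ adapted to the descending central series, with their usual weights. Let $\mathcal P_j$ be the space of polynomial functions of weighted degree at most $j$, and fix $n$ such that $\mathcal P_n$ contains all the coordinates. Each $\mathcal P_j$ is invariant under $\Aut(N)$. By the Campbell--Hausdorff formula, left translations preserve $\mathcal P_j$ and act trivially on $\mathcal P_j/\mathcal P_{j-1}$. The affine action of $N\rtimes Q$ on $N$ thus gives a representation $\tau$ on $\mathcal P_n$. On each $\mathcal P_j/\mathcal P_{j-1}$ it factors through the compact group $Q$, so all its eigenvalues have absolute value $1$. An affine map of $N$ is recovered continuously from its effect on the coordinate functions. Hence $\tau$ is a homeomorphism onto its image.

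Regard $\tau$ as a representation of $B$ with kernel $K$, and let $\La\times S$ act linearly on $\End(\mathcal P_n)$ by
$$(\lambda,s)\cdot T=\tau(\lambda)\,T\,\tau(s)^{-1}.$$
All eigenvalues of this action have absolute value $1$, so it has [MOC] by Theorem \ref{abels}. The invariant subset $\tau(B)$ is equivariantly homeomorphic to $B/K$. Therefore the action on $B/K$ has [MOC].

\step{3} Suppose that $g$ and $gk$, with $k\in K$, are proximal for $\La\times S$. Then $s_dks_d^{-1}\to e$ for some net $\{s_d\}$ in $S$. Since $B$ is connected and the unitary dual of $K$ is discrete, conjugation by $B$ fixes every irreducible character $\chi$ of $K$. So $\chi(k)=\chi(e)$ for all $\chi$, and $k=e$. Proposition \ref{lift}, applied to $B\to B/K$, completes the proof.
\end{proof}

For a Lie group $L$, we let $L\rtimes\Aut(L)$ act on $L$ by the affine maps $(c,\alpha)\cdot l=c\,\alpha(l)$.

\begin{proposition}\label{affine}
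Let $L$ be a connected Lie group with Lie algebra $\fl$, and let $\La$ be a subgroup of $L\rtimes\Aut(L)$ whose image in $\Aut(L)$ acts distally on $L$. Suppose that there is $\theta\in\Aut(\fl)$ such that
\begin{equation}\label{twist}
\Ad(c)\,\du\alpha=\theta^{-1}\,\du\alpha\,\theta\qquad\mbox{for all }(c,\alpha)\in\La.
\end{equation}
If $l\in\ol{\La\cdot e}$, then $e\in\ol{\La\cdot l}$.
\end{proposition}

\begin{proof}
{\bf Step 1}\ Choose a flag in $\fl$ and inner products as in Theorem \ref{abels}(4) for the image of $\La$. Let $A$ be the group of all automorphisms of $\fl$ which preserve the flag and these inner products. It is a real algebraic group, and all eigenvalues of its elements have absolute value $1$. The same is true of the eigenvalues for the conjugation action of $A$ on $\End(\fl)$, so that action has [MOC]. Orbits of a real algebraic group in a rational representation are locally closed, and a locally closed orbit with minimal closure is closed. Hence
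$$\mathcal C=\{a\theta a^{-1}\mid a\in A\}$$
is closed in $\End(\fl)$. Note that $\theta$ need not belong to $A$.

\step{2} Let $\wt L$ be the universal cover of $L$, and identify $\Aut(\wt L)$ with $\Aut(\fl)$. Define
$$B=\{(c,a)\in\wt L\rtimes A\mid \Ad(c)\,a=\theta^{-1}a\theta\}.$$
Both sides of the defining equation are continuous homomorphisms from $\wt L\rtimes A$ to $GL(\fl)$. Thus $B$ is a closed subgroup, and so a second countable Lie group.

The kernel of the projection $B\to A$ is the centre of $\wt L$. Its Lie algebra is the centre $\mathfrak z$ of $\fl$, on which $(c,a)\in B$ acts as $a$. The quotient of the Lie algebra of $B$ by $\mathfrak z$ embeds in $\End(\fl)$, and on it $(c,a)$ acts as conjugation by $a$. Therefore all eigenvalues in the adjoint representation of $B$ have absolute value $1$.

For the affine action of $B$ on $\wt L$, the stabiliser of $e$ is
$$S=\{(e,a)\mid a\in A,\ a\theta=\theta a\}.$$
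This is a real algebraic group, so it has finitely many components. The orbit of $e$ is
$$\Omega=\{c\in\wt L\mid\theta\Ad(c)\in\mathcal C\},$$
which is closed by Step 1. By Baire's theorem, the orbit map induces a homeomorphism $B/S\to\Omega$.

\step{3} Let $\wt\La$ consist of all pairs $(\tilde c,\du\alpha)$, where $(c,\alpha)\in\La$ and $\tilde c\in\wt L$ lies over $c$. By (\ref{twist}), it is a subgroup of $B$. It contains the deck transformations, so $\wt\La\cdot e$ is the full inverse image of $\La\cdot e$. Since the covering map is open, a lift $\tilde l$ of $l$ lies in the closure of $\wt\La\cdot e$, and in particular in $\Omega$. Write $\tilde l=b\cdot e$ with $b\in B$. By Step 2, $b\in\ol{\wt\La S}$. Proposition \ref{double} gives $e\in\ol{\wt\La bS}$, so that $e$ lies in the closure of $\wt\La\cdot\tilde l$. Projecting to $L$ finishes the proof.
\end{proof}

\begin{remark}\label{horocycle}
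Condition (\ref{twist}) cannot be omitted. On $L=SL_2(\R)$, consider the affine maps $l\mapsto\lambda lu^{-1}$, with $\lambda\in SL_2(\Z)$ and $u$ upper triangular unipotent. Their linear parts are the conjugations by the elements $u$, and form a distal group. But the horocycle flow on $SL_2(\Z)\backslash SL_2(\R)$ has both dense and periodic orbits, so this affine action does not have [MOC].
\end{remark}

\begin{proof}[Proof of Theorem \ref{criterion}]
{\bf Step 1}\ The largest compact normal subgroup of $G^0$ is characteristic in $G$. Factoring it out does not change $G/G^0$, and preserves distality by Theorem \ref{rs}. By Corollary \ref{compact}, it is enough to prove [MOC] for the quotient. We may thus assume that $L=G^0$ is a Lie group with no nontrivial compact normal subgroup.

Take $K$ and $O=KL$ from Lemma \ref{open}. Then $K\cap L=\{e\}$, and both groups are normal in $O$. Hence $K$ centralises $L$ and $O=K\times L$. By Corollary \ref{compact} again, it suffices to prove [MOC] on the coset space $G/K$.

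\step{2} Let $yK\in\ol{\Ga(xK)}$. The set $yO/K$ is open, so after replacing $x$ by a point of its orbit we may assume that $xO=yO$. Let $\Ga_1$ be the stabiliser of the coset $xO$ in $\Ga$. Only elements of $\Ga_1$ map $xK$ into $xO/K$, so $yK\in\ol{\Ga_1(xK)}$.

Identify $L$ with $xO/K$ by the homeomorphism $l\mapsto xlK$. For $\ga\in\Ga_1$, write
$$\ga(x)=x\,c(\ga)\,k(\ga),\qquad c(\ga)\in L,\quad k(\ga)\in K.$$
Then $\ga(xlK)=x\,c(\ga)\ga(l)K$. So $\Ga_1$ acts on $L$ through the group of affine maps
$$\La=\{(c(\ga),\ga|_L)\mid\ga\in\Ga_1\},$$
whose image in $\Aut(L)$ is distal.

\step{3} For $g\in G$, let $i_g$ denote conjugation by $g$, restricted to $L$. Since $k(\ga)$ centralises $L$, we have
$$\ga|_L\circ i_x\circ(\ga|_L)^{-1}=i_{\ga(x)}=i_x\circ i_{c(\ga)}.$$
On differentiating, we obtain (\ref{twist}) with $\theta=\du i_x$. Write $yK=xlK$ with $l\in L$. By Step 2, $l\in\ol{\La\cdot e}$, and Proposition \ref{affine} yields $e\in\ol{\La\cdot l}$. This says that $xK\in\ol{\Ga_1(yK)}$, as required.

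For the last assertion of the theorem, take the trivial subgroup of $G/G^0$ when $G$ is a Lie group, and the whole of $G/G^0$ when $G$ is almost connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already noted that (2) implies (1). The converse follows from Corollary \ref{cos} and Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
By Theorem \ref{main}, we may replace [MOC] by distality on each of the three groups. Distality on $H$ and $G/H$ clearly implies distality on $G$, and distality on $G$ passes to $H$. It passes to $G/H$ by Corollary \ref{cos} and Proposition \ref{factor}.
\end{proof}

\begin{remark}
In view of Theorem \ref{reid}, the same proofs give Theorem \ref{main} and Corollary \ref{normal} for every group $\Ga\subset\Aut(G)$ generated by a symmetric equicontinuous set.
\end{remark}

\section{Distal Actions without [MOC]}

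In this section we prove Theorems \ref{counter} and \ref{char}. The action in Theorem \ref{counter} is an extension of a shift on a group of subsets of $\Ga$ by a discrete group. In the shift, a sequence of singletons converges to the identity. We choose the extension so that the lifted sequence has a nontrivial limit, and then check that no nontrivial orbit approaches the identity. The following lemma is needed only when $\Ga$ is not abelian.

\begin{lemma}\label{choice}
Let $F$ be a finite subset of an infinite group $\Ga$. There is $\sigma\in\Ga\setminus F$ such that $\sigma^{-1}a\sigma=a$ whenever both $a$ and $\sigma^{-1}a\sigma$ lie in $F$.
\end{lemma}

\begin{proof}
Choose distinct elements $g_1,g_2,\ldots$ of $\Ga$. After passing to a subsequence, we may assume that for each $a\in F$ the sequence $\{g_iag_i^{-1}\}_i$ is either constant or injective. Take $i$ so large that $\sigma=g_i^{-1}g_1\notin F$ and that $g_iag_i^{-1}\notin g_1Fg_1^{-1}$ for every $a$ of the second kind. Then $\sigma^{-1}a\sigma\notin F$ for $a$ of the second kind, and $\sigma^{-1}a\sigma=a$ for $a$ of the first kind.
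\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1}\ Let $\Ga$ be countably infinite and locally finite. Using Lemma \ref{choice}, choose inductively finite subgroups $\{e\}=\Ga_0\subset\Ga_1\subset\cdots$ with union $\Ga$, and elements $\sigma_n\in\Ga_{n+1}\setminus\Ga_n$, such that
\begin{equation}\label{commute}
a\in\Ga_n\ \mbox{ and }\ \sigma_n^{-1}a\sigma_n\in\Ga_n\quad\Longrightarrow\quad\sigma_n^{-1}a\sigma_n=a.
\end{equation}
The formula $\delta(a,b)=\min\{n\mid a^{-1}b\in\Ga_n\}$ defines a left-invariant ultrametric on $\Ga$. Put
$$P_n=\Ga_n\sigma_n\subset\Ga_{n+1}\setminus\Ga_n,\qquad P=\bigcup_{n\geq0}P_n,$$
and define $r:P\to\Ga$ by $r(a\sigma_n)=a$ for $a\in\Ga_n$. This map has three properties.
\begin{itemize}
\item[(a)] It maps $P_n$ bijectively onto $\Ga_n$. In particular, $r(P\cap\Ga_{n+1})\subset\Ga_n$.
\item[(b)] If $h\in\Ga_m$ and $a\notin\Ga_m$, then $ha\in P$ if and only if $a\in P$, and in that case $r(ha)=h\,r(a)$.
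\item[(c)] For $a,b\in P$ we have $\delta(r(a),r(b))\leq\delta(a,b)$. Equality holds if $a,b\in P_n$ and $\delta(a,b)\leq n$.
\end{itemize}
The first two are immediate. For (c), let $a\in P_n$ and $b\in P_k$ with $k\leq n$. If $\delta(a,b)=n+1$, the inequality holds because $r(a),r(b)\in\Ga_n$. Otherwise $k=n$ and
$$a^{-1}b=\sigma_n^{-1}\,r(a)^{-1}r(b)\,\sigma_n\in\Ga_n,$$
so that $a^{-1}b=r(a)^{-1}r(b)$ by (\ref{commute}).

\step{2} We construct the action. Write $+$ for the symmetric difference of subsets of $\Ga$. Let $D$ be the discrete group of finite subsets of $\Ga$. Let $E$ be the group of subsets $A$ for which $A\setminus P$ is finite, topologised so that $2^P$, with the product topology, is a compact open subgroup. Put $G=E\times D$. This is the product of a countably infinite direct product and a countably infinite direct sum of copies of $\Z/2\Z$, so it is isomorphic to $\F_2((t))$. The subgroups
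$$U_m=\{(A,\emptyset)\mid A\subset P\setminus\Ga_m\}$$
form a neighbourhood base at its identity $0=(\emptyset,\emptyset)$.

Let $\rho:D\to D$ be the homomorphism with $\rho(\{a\})=\{r(a)\}$ for $a\in P$ and $\rho(\{a\})=\emptyset$ for $a\notin P$. For $h\in\Ga$ and $(A,w)\in G$, choose $m$ with $h\in\Ga_m$ and set
\begin{equation}\label{action}
h\cdot(A,w)=\bigl(hA,\ hw+\rho(hF)+h\rho(F)\bigr),\qquad F=A\cap\Ga_m.
\end{equation}
By (b), the set $hA$ lies in $E$ and the right side does not depend on $m$. It is additive in $(A,w)$. For $g,h\in\Ga_m$ we have $hA\cap\Ga_m=hF$ and
$$\rho(ghF)+gh\rho(F)=\bigl(\rho(ghF)+g\rho(hF)\bigr)+g\bigl(\rho(hF)+h\rho(F)\bigr).$$
Hence (\ref{action}) is an action by group automorphisms. They are continuous, since $h\in\Ga_m$ preserves $U_k$ for every $k\geq m$.

\step{3} Let $x=(\{e\},\emptyset)$ and $y=(\emptyset,\{e\})$. Since $e\notin P$ and $r(\sigma_n)=e$,
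$$\sigma_n\cdot x=(\{\sigma_n\},\{e\})\longrightarrow y.$$
The orbit of $y$ lies in the closed invariant subgroup $\{\emptyset\}\times D$, which does not contain $x$. So the action does not have [MOC]. The same sequence shows that the action on $G/D=E$ is not distal.

\step{4} It remains to prove distality on $G$. Suppose that $z=(A,w)\neq0$ and $0\in\ol{\Ga\cdot z}$. Then $A\neq\emptyset$, because $D$ is discrete. Fix $m_0$ such that $\Ga_{m_0}$ contains $w$, $A\setminus P$ and some point $a_0\in A$. No finite set $\Ga_k\cdot z$ has $0$ in its closure. Therefore, for arbitrarily large $m\geq m_0$, there is
$$h\in\Ga_{m+1}\setminus\Ga_m\quad\mbox{with}\quad h\cdot z\in U_0.$$
Fix such $m$ and $h$. Split $F=A\cap\Ga_{m+1}$ into $A'=A\cap\Ga_m$ and $A''=F\setminus A'$. Then $a_0\in A'$ and $A''\subset P_m$. By (\ref{action}), the condition $h\cdot z\in U_0$ gives
$$hF\subset P\qquad\mbox{and}\qquad\rho(hF)=h\bigl(w+\rho(F)\bigr).$$
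By (a), the left side of the last equation is contained in $\Ga_m$ and the right side in $h\Ga_m$. These cosets are disjoint, so both sides are empty.

From $\rho(F)=w$ and the injectivity of $r$ on $P_m$, we get
\begin{equation}\label{first}
r(A'')=w+\rho(A').
\end{equation}
Put $C=hF\cap\Ga_m$, so that $hF$ is the disjoint union of $C$ and $hF\cap P_m$. Since $hA'$ does not meet $\Ga_m$, we have $hA'\subset hF\cap P_m$ and $C\subset hA''$. From $\rho(hF)=\emptyset$, we get
\begin{equation}\label{second}
r(hA')\subset r(hF\cap P_m)=\rho(C)\subset r(C).
\end{equation}
In particular $C$, and hence $A''$, is nonempty.

\step{5} We claim that $A'\subset\Ga_{m_0}$. If not, let $j>m_0$ be the least integer with $A'\subset\Ga_j$. By (a) and (\ref{first}), $r(A'')\subset\Ga_{j-1}$. The sets $h^{-1}C\subset A''$ and $hA'$ are contained in $P_m$ and have diameter at most $m$. By (c), $r$ is isometric on each of them. Using (\ref{second}), (c) and left invariance, we obtain
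$$\diam A'=\diam r(hA')\leq\diam r(C)\leq\diam C=\diam r(h^{-1}C)\leq j-1.$$
As $a_0\in A'\cap\Ga_{j-1}$, this forces $A'\subset\Ga_{j-1}$, contrary to the choice of $j$. The claim follows.

Thus $A\cap\Ga_m\subset\Ga_{m_0}$ for arbitrarily large $m$, and so $A\subset\Ga_{m_0}$. But Step 4 showed that $A''\subset A\setminus\Ga_m$ is nonempty. This contradiction proves that the action is distal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Condition (1) implies (2) by Theorem \ref{main}, and implies (3) by Corollary \ref{cos} and Proposition \ref{factor}. Suppose that $\Ga$ is not compactly generated. We find an open normal subgroup with countably infinite locally finite quotient. Pulling back the action of Theorem \ref{counter} then shows that both (2) and (3) fail.

Since $\Ga/C$ is not compactly generated, we may assume that $C$ is trivial. Let $\Delta$ be an open normal nilpotent subgroup of finite index; it is not compactly generated either. Choose a compactly generated open subgroup $U$ of $\Delta$, and consider the discrete abelian group $M=\Delta/U[\Delta,\Delta]$. If $M$ were finitely generated, some compactly generated open subgroup $U'$ would satisfy $U'[\Delta,\Delta]=\Delta$, and nilpotence would give $U'=\Delta$. So $M$ is not finitely generated.

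Let $M_0$ be the free abelian subgroup generated by a maximal independent set of elements of infinite order in $M$. Then $M/2M_0$ is a torsion group. It is infinite, for otherwise $M_0$ would have finite rank and finite index. Embed a countably infinite subgroup of $M/2M_0$ in a countable divisible abelian torsion group, and extend the embedding to a homomorphism on $M/2M_0$. This yields an open normal subgroup $N$ of $\Delta$ such that $\Delta/N$ is a countably infinite abelian torsion group.

The subgroup $N$ has finitely many conjugates in $\Ga$. Their intersection $N_0$ is open and normal in $\Ga$. The group $\Delta/N_0$ maps onto $\Delta/N$ and embeds in a finite power of it. Hence $\Ga/N_0$ is a finite extension of a countably infinite abelian torsion group, and is countably infinite and locally finite.
\end{proof}

We end with the example announced in the introduction. The argument is a form of the Mautner phenomenon.

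\begin{example}\label{mautner}
Let $X=\bigoplus_{n\geq1}\Z/2\Z$, and let the distance between distinct $u,v\in X$ be $\max\{n\mid u_n\neq v_n\}$. Let $W$ be the isometry group of $X$, with the topology of pointwise convergence. The ball $X_n$ of radius $n$ about $0$ is finite. Its setwise stabilisers $W_n$, for $n\geq0$, form a strictly increasing sequence of compact open subgroups with union $W$. So $W$ is locally compact and second countable, but not compactly generated. The isometries with finite support are dense, since an element of $W_n$ may be replaced by the identity outside $X_m$ for any $m\geq n$.

Every distal action of $W$ on a Hausdorff space has closed orbits, and hence [MOC]. Indeed, suppose that $\ga_d(x)\to y$. If $\{\ga_d\}$ has a convergent subnet, then $y\in W(x)$. Otherwise $\ga_d$ eventually leaves every $W_n$. For $w\in W$ with finite support, the support of $\ga_dw\ga_d^{-1}$ then eventually misses every ball, so $\ga_dw\ga_d^{-1}\to e$. It follows that
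$$\ga_d(w(x))=(\ga_dw\ga_d^{-1})(\ga_d(x))\longrightarrow y,$$
and distality gives $w(x)=x$. By density, $W$ fixes $x$, and $y=x$.
\end{example}

\end{document}
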